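\documentclass[aps,amssymb,amsmath,amsfonts,onecolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\scalar}[2]{\langle #1 | #2 \rangle}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Third-order majorization and optimal R\'enyi uncertainty relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uncertainty relations for two measurements in a finite dimensional Hilbert space are studied by means of a third-order version of majorization. We show that the two outcome distributions of any state are dominated by a pair of distributions read off from a single polygon. The resulting planar extremal problem is solved. This gives a closed lower bound for the sum of two R\'enyi entropies of any common order $\alpha$, in terms of the largest overlap of the bases. The bound equals that of Maassen and Uffink up to a critical order between $1$ and $3/2$, and tends to that of Deutsch as $\alpha\to\infty$. It is the exact minimum for every pair of mutually unbiased bases, in every dimension and for every order. For such bases and $0<\alpha<\infty$ it strictly exceeds the tensor-product and direct-sum majorization bounds. For $2\le\alpha<\infty$ it also exceeds both for a large random unitary matrix, with probability tending to one. Finally, we refine the tensor-product majorizing vector for an arbitrary unitary matrix.
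\end{abstract}

\maketitle

\section{Introduction}

Quantum theory limits how well the outcomes of two incompatible measurements can be predicted for one state. Heisenberg \cite{He27} noticed this for position and momentum, and Robertson \cite{Ro29} expressed it for general observables through their variances. A sharp entropic form for position and momentum is due to Bia{\l}ynicki-Birula and Mycielski \cite{BBM75}.

In dimension $N$ the problem is specified by two orthonormal bases, or by the unitary matrix $U_{ij}=\scalar{a_i}{b_j}$. A state $\rho$ yields the probabilities $p_i=\bra{a_i}\rho\ket{a_i}$ and $q_j=\bra{b_j}\rho\ket{b_j}$, whose spread is measured by the R\'enyi entropy
\begin{equation}
H_\alpha(p)=\frac{1}{1-\alpha}\ln\sum_i p_i^\alpha .
\end{equation}
It does not increase with $\alpha$, and the Shannon entropy $H_1$ and the min-entropy $H_\infty$ are defined as limits. Put $c=\max_{ij}|U_{ij}|$ and assume $c<1$. Deutsch \cite{De83} bounded $H_1(p)+H_1(q)$ from below by $B_D$, and Maassen and Uffink (MU) \cite{MU88} by $B_{MU}$, where
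\begin{equation}
B_D=-2\ln\frac{1+c}{2},\qquad B_{MU}=-\ln c^2 .
\end{equation}
The first bound holds for all orders. The second was proved for $H_\alpha(p)+H_\beta(q)$ with $1/\alpha+1/\beta\ge2$, so for equal orders it covers only $\alpha\le1$.

Pucha{\l}a, Rudnicki and \.Zyczkowski \cite{PRZ13}, and independently Friedland, Gheorghiu and Gour \cite{FGG13}, treated an arbitrary common order by majorization. Recall that $p\prec p'$ if, for every $k$, the $k$ largest entries of $p$ weigh no more than those of $p'$. Let $s_k$ be the largest spectral norm of an $m\times n$ submatrix of $U$ with $m+n=k+1$, and let $R_k=(1+s_k)^2/4$. The main theorem of \cite{PRZ13} states that
\begin{equation}\label{PRZ}
p\otimes q\prec Q=(R_1,R_2-R_1,\dots,R_N-R_{N-1}),
\end{equation}
so that $H_\alpha(p)+H_\alpha(q)\ge B^\otimes_\alpha\equiv H_\alpha(Q)$. The later direct-sum relation \cite{RPZ14} reads $p\oplus q\prec(1)\oplus W$, with $W=(s_1,s_2-s_1,\dots,s_N-s_{N-1})$. It gives the lower bound
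\begin{equation}\label{RPZ}
B^\oplus_\alpha=H_\alpha(W)\quad(\alpha\le1),\qquad
B^\oplus_\alpha=\frac{2}{1-\alpha}\ln\frac{1+\sum_kW_k^\alpha}{2}\quad(\alpha>1).
\end{equation}
The best majorizing vectors of both kinds are discussed in \cite{LQ19,YX19}. Bounds for general orders which depend on $c$ alone were obtained by Zozor, Bosyk and Portesi \cite{ZBP14}.

Much of the further progress concerns the Shannon entropy. It includes bounds based on additional overlaps \cite{CP14} and on operator norms with conjugate exponents \cite{RM26}, as well as the asymptotics for random bases \cite{ALPZ16,ABBG26}. For $1<\alpha<\infty$ the exact minimum has been analyzed for a qubit \cite{BPP12,ZBP13}. For two unbiased qubit bases the minimizer switches from a basis vector to a bisector, a fact proved analytically in \cite{Li26}. To our knowledge, in this range of orders the minimum was not known for unbiased bases in any dimension $N\ge3$.

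The aim of this work is to find it, by proving a bound valid for every $U$. We depart from (\ref{PRZ}) in two ways. The single majorizing vector is replaced by a family of pairs of vectors, and majorization is replaced by a weaker order which still controls the entropies.

We shall allow the entries of a probability vector to carry positive \emph{real} multiplicities. All sums over entries, including the normalization and the entropies, are taken with these multiplicities. Write $z_+=\max(z,0)$ and define
\begin{equation}
G_p(t)=\sum_i(\sqrt{p_i}-t)_+^2,\qquad
p\prec_3p'\iff G_p(t)\le G_{p'}(t)\ \text{ for all }t\ge0 .
\end{equation}
This is a form of third-degree stochastic dominance \cite{Wh70}, applied to the amplitudes. For $r=2\alpha>1$, $r\ne2$, direct integration and the normalization of both vectors give
\begin{equation}
\sum_i p_i^\alpha-\sum_i(p'_i)^\alpha=\frac{r(r-1)(r-2)}{2}\int_0^\infty\bigl[G_p(t)-G_{p'}(t)\bigr]t^{r-3}\dd t .
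\end{equation}
Taking limits at the remaining orders, we obtain
\begin{equation}\label{mono}
p\prec_3p'\ \Longrightarrow\ H_\alpha(p)\ge H_\alpha(p')\qquad\text{for }1/2\le\alpha\le\infty .
\end{equation}

Section II contains the new majorization relation and the entropic bound. Section III shows that the bound is optimal for unbiased bases, and section IV compares it with earlier ones for Fourier and random matrices. In section V we return to ordinary majorization and refine (\ref{PRZ}). The planar extremal problem is solved in the Appendix.

\section{Main result}

Put $d=1/c^2$, which need not be an integer. Consider a region $D$ of the $(\tau,\sigma)$ plane enclosed by the two axes and by the graph of a convex, strictly decreasing, piecewise linear function. The segments of the graph will be called the edges of $D$. Denote the vertices of the graph by $(\tau_k,\sigma_k)$, where
\[
\tau_0>\dots>\tau_K=0,\qquad 0=\sigma_0<\dots<\sigma_K ,
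\]
and write the slope of the $k$-th edge as $-cm_k$. We call $D$ \emph{admissible} if its area and slopes satisfy
\begin{equation}
|D|=c/2,\qquad 1\le m_1<\dots<m_K\le d .
\end{equation}
Let $n_k=d/m_k$ and $m_0=n_{K+1}=0$. We associate two vectors with $D$. For $k=1,\dots,K$,
\begin{equation}
\begin{split}
&p^D\text{ has the entry }\tau_{k-1}^2\text{ with multiplicity }m_k-m_{k-1},\\
&q^D\text{ has the entry }\sigma_k^2\text{ with multiplicity }n_k-n_{k+1}.
\end{split}
\end{equation}
A comparison of slopes shows that the graph is described by either of the equations
\[
\sigma=c\sum_i\Bigl(\sqrt{p^D_i}-\tau\Bigr)_+,\qquad \tau=c\sum_j\Bigl(\sqrt{q^D_j}-\sigma\Bigr)_+ .
\]
Integrating them, we find
\begin{equation}\label{areas}
G_{p^D}(t)=\frac2c\,\bigl|D\cap\{\tau>t\}\bigr|,\qquad
G_{q^D}(t)=\frac2c\,\bigl|D\cap\{\sigma>t\}\bigr| ,
\end{equation}
and, for $r=2\alpha>1$,
\begin{equation}\label{moments}
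\sum_i(p_i^D)^\alpha=\frac{r(r-1)}{c}\iint_D\tau^{r-2},\qquad
\sum_j(q_j^D)^\alpha=\frac{r(r-1)}{c}\iint_D\sigma^{r-2}.
\end{equation}
In particular both vectors are normalized. Lastly, let $p^*$ be the vector with the entry $(1+c)/2$ taken once and the entry $c^2/(2+2c)$ taken $d-1$ times. We can now state the two central results.

\begin{theorem}\label{th:maj}
For any unitary matrix $U$ and any state $\rho$ there is an admissible region $D$ such that
\begin{equation}
p\prec_3p^D\qquad\text{and}\qquad q\prec_3q^D .
\end{equation}
If $p$ has at most $d$ nonzero entries, one can take the region with $p^D=p$.
\end{theorem}

\begin{theorem}\label{th:renyi}
For any unitary matrix $U$, any state $\rho$ and every $0<\alpha\le\infty$,
\begin{equation}\label{main}
H_\alpha(p)+H_\alpha(q)\ \ge\ B_\alpha\equiv\min\bigl\{-\ln c^2,\ 2H_\alpha(p^*)\bigr\},
\end{equation}
where
\begin{equation}\label{star}
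2H_\alpha(p^*)=\frac{2}{1-\alpha}\ln\left[\Bigl(\frac{1+c}{2}\Bigr)^{\alpha}+\frac{1-c}{2}\Bigl(\frac{c^2}{2+2c}\Bigr)^{\alpha-1}\right].
\end{equation}
\end{theorem}

The quantity (\ref{star}) decreases strictly with $\alpha$, and its limit at infinity is $B_D$. Moreover, for $c<1$,
\begin{equation}\label{ends}
\begin{split}
2H_1(p^*)+\ln c^2&=2\ln2-2c\ln(1+1/c)>0,\\
2H_{3/2}(p^*)+\ln c^2&=2\ln\frac{8c(1+c)}{(1+3c)^2}<0 .
\end{split}
\end{equation}
The first inequality holds because $c\ln(1+1/c)$ increases with $c$, and the second reduces to $(1-c)^2>0$. The MU bound therefore extends beyond the Shannon entropy.

\begin{corollary}\label{cor:crit}
There is a critical order $\alpha_*(c)\in(1,3/2)$ such that $B_\alpha=B_{MU}$ for $\alpha\le\alpha_*$ and $B_\alpha=2H_\alpha(p^*)$ for $\alpha\ge\alpha_*$. In particular $B_\infty=B_D$, and
\begin{equation}\label{coll}
H_2(p)+H_2(q)\ge2\ln\frac{4(1+c)}{1+3c+4c^2}.
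\end{equation}
\end{corollary}

For unbiased bases $d=N$, so the last part of Theorem \ref{th:maj} applies to every state. It bounds the uncertainty of one measurement by the full statistics of the other.

\begin{corollary}\label{cor:dual}
Let $c=1/\sqrt N$, and let $x_1\ge\dots\ge x_N\ge x_{N+1}=0$ be the ordered numbers $\sqrt{p_i}$. Let $p^\sharp$ have the entries $(x_1+\dots+x_m-mx_{m+1})^2/N$, with multiplicity $N/[m(m+1)]$ for $1\le m<N$ and multiplicity $1$ for $m=N$. Then $H_\beta(q)\ge H_\beta(p^\sharp)$ for all $\beta\ge1/2$.
\end{corollary}

{\bf Proof of Theorem \ref{th:maj}}:
We truncate the state at a variable level. This is the classical device of Marcinkiewicz interpolation. A related rearrangement estimate for operators of types $(1,\infty)$ and $(2,2)$, valid up to a constant factor, is due to Jodeit and Torchinsky \cite{JT71}.

Put $x_i=\sqrt{p_i}$ and $S(t)=c\sum_i(x_i-t)_+$, and let $D_0$ be the region under the graph of $S$. Its area is $c/2$. Its slopes are $-cm$, where the positive integers $m$ do not exceed the number of nonzero entries of $p$.

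Let $\Psi=\sqrt\rho$, so that $x_i=\|\bra{a_i}\Psi\|$ and $\sqrt{q_j}=\|\bra{b_j}\Psi\|$. For $t\ge0$ write $\Psi=\Psi'+\Psi''$, where
\begin{equation}
\Psi'=\sum_{i:\,x_i>t}\Bigl(1-\frac{t}{x_i}\Bigr)\ket{a_i}\bra{a_i}\Psi .
\end{equation}
The triangle inequality gives $\|\bra{b_j}\Psi'\|\le S(t)$, and hence $(\sqrt{q_j}-S(t))_+\le\|\bra{b_j}\Psi''\|$. Squaring and summing over $j$, we obtain
\begin{equation}\label{trunc}
G_q\bigl(S(t)\bigr)\le\|\Psi''\|_{HS}^2=\sum_i\min(x_i,t)^2=1-G_p(t)-\frac2c\,tS(t).
\end{equation}
The region $D_0$ consists of the rectangle $[0,t]\times[0,S(t)]$, the part to its right, which has area $cG_p(t)/2$, and the part above it. Thus (\ref{trunc}) says that
\begin{equation}\label{D0}
G_q(s)\le\frac2c\,\bigl|D_0\cap\{\sigma>s\}\bigr|
\end{equation}
for $0\le s\le S(0)$. Both sides vanish at $s=S(0)$, so (\ref{D0}) holds for all $s\ge0$. If $p$ has at most $d$ nonzero entries, then $D_0$ is admissible, $p^{D_0}=p$, and (\ref{areas}) completes the proof.

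Otherwise the continuous function $\sum_i\min(x_i/t,1)^2$ falls from a value above $d$ to zero as $t$ grows. We may thus fix $t>0$ with
\begin{equation}\label{level}
\sum_i\min(x_i,t)^2=t^2/c^2 .
\end{equation}
The number $\ell$ of indices with $x_i>t$ is then at most $d$. Put $s_0=S(t)$. Define $D$ by replacing the graph of $S$ over $[0,t]$ with the segment of slope $-1/c=-cd$ which ends at $(t,s_0)$. The new graph is convex because $\ell\le d$. The part of $D$ above the height $s_0$ is a triangle of area $t^2/2c$. By (\ref{trunc}) and (\ref{level}) this is also the area of the part of $D_0$ which it replaces. Hence $D$ is admissible.

The vector $p^D$ keeps the $\ell$ entries of $p$ larger than $t^2$. It also has the entry $t^2$, with multiplicity $d-\ell=\sum_{x_i\le t}x_i^2/t^2$. For $x_i\le t$ and $s\ge0$ we have $(x_i-s)_+\le(x_i/t)(t-s)_+$, and therefore $p\prec_3p^D$.

For $s\le s_0$ the regions $D$ and $D_0$ have the same area above the height $s$, so (\ref{D0}) gives $G_q(s)\le G_{q^D}(s)$. Now let $s=s_0+h$ with $h>0$, and put $z_j=(\sqrt{q_j}-s_0)_+$. By (\ref{trunc}) and (\ref{level}), $\sum_jz_j^2\le t^2/c^2$. In particular $z_j\le t/c$, so that $(z_j-h)_+\le(cz_j/t)(t/c-h)_+$. It follows that
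\[
G_q(s)\le(t/c-h)_+^2=G_{q^D}(s),
\]
and $q\prec_3q^D$. \hfill$\Box$

{\bf Proof of Theorem \ref{th:renyi}}:
Let $1<\alpha<\infty$. Theorem \ref{th:maj} and (\ref{mono}) give $H_\alpha(p)+H_\alpha(q)\ge H_\alpha(p^D)+H_\alpha(q^D)$. By Lemma \ref{lem} of the Appendix the right hand side is at least $B_\alpha$. The orders $1$ and $\infty$ follow by continuity. By (\ref{ends}) we have $B_\alpha=-\ln c^2$ for all $\alpha\le1$, so the case $\alpha<1$ follows from $H_\alpha\ge H_1$. \hfill$\Box$

The MU inequality was not used in this argument. Its Shannon form is thus a consequence of the majorization relation of Theorem \ref{th:maj}.

\begin{remark}
Both theorems hold for two POVMs $\{A_i\}$, $\{B_j\}$, with $c=\max_{ij}\|\sqrt{A_i}\sqrt{B_j}\|$. Take $\Psi'=\sum_i\lambda_iA_i\Psi$, with $\lambda_i=1-t/x_i$ for $x_i>t$ and $\lambda_i=0$ otherwise. Then $\|\sqrt{B_j}\Psi'\|_{HS}\le S(t)$. Kadison's inequality $[\sum_i(1-\lambda_i)A_i]^2\le\sum_i(1-\lambda_i)^2A_i$ gives $\|\Psi''\|_{HS}^2\le\sum_i\min(x_i,t)^2$. Nothing else about the measurements enters the proofs.
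\end{remark}

\section{Unbiased bases and optimal entropic uncertainty}

Two bases are mutually unbiased if $|U_{ij}|=1/\sqrt N$ for all $i,j$. For $N\ge4$ there may be many such matrices which are inequivalent under permutations and dephasing. The minimal entropy sum turns out to be the same for all of them.

\begin{proposition}\label{prop:mub}
For any two mutually unbiased bases in dimension $N\ge2$ and every $0<\alpha\le\infty$,
\begin{equation}
\min_\rho\bigl[H_\alpha(p)+H_\alpha(q)\bigr]=B_\alpha\qquad\text{with }c=1/\sqrt N .
\end{equation}
If $\alpha<\infty$, then $B_\alpha>B_\alpha^\oplus$ and $B_\alpha>B_\alpha^\otimes$. More generally, $B_\alpha>H_\alpha(Z)$ for every vector $Z$ which majorizes $p\otimes q$ for all states.
\end{proposition}

{\bf Proof}:
Choose the phases so that $\scalar{a_1}{b_1}=c$. The state $\ket{a_1}$ gives the entropy sum $\ln N$. The state $(\ket{a_1}+\ket{b_1})/\sqrt{2+2c}$ gives $p=q=p^*$. Both terms of (\ref{main}) are thus attained.

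For the first state $p\otimes q$ has $N$ nonzero entries, each equal to $c^2$. For the second it has $N^2$ nonzero entries, the largest being $R_1>c^2$. Neither vector majorizes the other, so $Z$ is a rearrangement of neither. Strict Schur concavity gives $H_\alpha(Z)<B_\alpha$.

Next, $B_\alpha^\oplus\le H_\alpha(W)$, where for $\alpha>1$ we compare the arithmetic and geometric means in (\ref{RPZ}). Also $H_\alpha(W)<\ln N$, since $W$ has $N$ entries and $W_1>1/N$. This settles $\alpha\le1$. For $\alpha>1$, note that $(1)\oplus W$ majorizes $p^*\oplus p^*$ without being its rearrangement. Hence $1+\sum_kW_k^\alpha>2\sum_i(p_i^*)^\alpha$, that is, $B_\alpha^\oplus<2H_\alpha(p^*)$. \hfill$\Box$

The last paragraph applies equally to the optimal direct-sum vector of \cite{LQ19}. The Proposition also shows that, whenever $1/c^2$ is an integer, no larger function of $c$ and $\alpha$ can replace $B_\alpha$ in Theorem \ref{th:renyi}.

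Superpositions of $\ket{a_1}$ and $\ket{b_1}$ appear already in \cite{De83}. Englert et al.\ \cite{EKKC08} conjectured that they trace the whole trade-off curve of the two Shannon entropies, which was disproved in \cite{AS15}. For the sum of two entropies of equal order, we see that two members of this family always suffice.

Theorem \ref{th:maj} is saturated by a much larger family. Let $U$ be the Fourier matrix $F_N$. The uniform superposition over the subgroup of $\mathbb Z_N$ of order $m$ is transformed into that over the subgroup of order $N/m$ \cite{DS89}. Let $D$ be any admissible region for which $m_1|m_2|\cdots|m_K|N$ is a chain of divisors. Add the states of the subgroups of orders $m_k$ with the coefficients $\sqrt{m_k}(\tau_{k-1}-\tau_k)$. Since the subgroups are nested, the resulting state has exactly $p=p^D$ and $q=q^D$.

\section{Fourier and random examples}

Consider first the collision entropy in low dimensions. For unbiased bases one knows that $\sum_ip_i^2+\sum_jq_j^2\le1+1/N$ \cite{WYM09}, which yields the bound $2\ln[2N/(N+1)]$. The coefficients $s_k$ are $(1/\sqrt2,1)$ for $F_2$, $(1/\sqrt3,\sqrt{2/3},1)$ for $F_3$, and $(1/2,1/\sqrt2,1,1)$ for $F_4$. Inserting them in the closed formulas gives the following values.

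\begin{center}
\begin{tabular}{c|ccccc}
 & $\quad B_D\quad$ & $\quad B_2^\oplus\quad$ & $\quad B_2^\otimes\quad$ & $\ 2\ln\frac{2N}{N+1}\ $ & $B_2$ (exact minimum)\\ \hline
$F_2$ & 0.317 & 0.464 & 0.503 & 0.575 & 0.575\\
$F_3$ & 0.475 & 0.679 & 0.779 & 0.811 & 0.879\\
$F_4$ & 0.575 & 0.744 & 0.873 & 0.940 & 1.078
\end{tabular}
\end{center}

The bound of \cite{ZBP14} is a minimum over an angle, and the midpoint of the range shows that it is at most $2H_\alpha\bigl(\frac{1+c}2,\frac{1-c}2\bigr)$. For $c<1/\sqrt2$ we have $c^2/(2+2c)<(1-c)/2$. By (\ref{star}), $B_\alpha$ is then strictly larger for every such $U$ and all $\alpha_*\le\alpha<\infty$.

The gain over the majorization bounds can be arbitrarily large. For $N=n^2$ the matrix $F_N$ has an $n\times n$ submatrix of norm one, so $s_{2n-1}=1$. Both $B_\alpha^\otimes$ and $B_\alpha^\oplus$ are then at most $\ln(2\sqrt N-1)$, whereas $B_\alpha=\ln N$ throughout the interval $1<\alpha\le\alpha_*(c)$.

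Now let $U$ be Haar distributed, fix $2\le\alpha<\infty$, and let $N\to\infty$. We claim that
\begin{equation}\label{haar}
\mathbb P\bigl(B_\alpha>\max\{B_\alpha^\otimes,B_\alpha^\oplus\}\bigr)\to1 .
\end{equation}
It is proved in \cite{ALPZ16} that $s_k/\sqrt{(k+1)\ln N/N}\to1$ in probability for each fixed $k$. Thus $c\to0$ and $(R_k-R_{k-1})/c\to(\sqrt{k+1}-\sqrt k)/\sqrt8$ for $k\ge2$. These limits are positive and their squares have a divergent sum. Hence, for $\alpha>2$ and also for $\alpha=2$,
\[
c^{2-2\alpha}\Bigl(e^{(1-\alpha)B_\alpha^\otimes}-R_1^\alpha\Bigr)=c^{2-2\alpha}\sum_{k\ge2}(R_k-R_{k-1})^\alpha\to\infty
\]
in probability. On the other hand (\ref{star}) gives $e^{(1-\alpha)B_\alpha}-R_1^\alpha=O(c^{2\alpha-2})$. Finally, $B_\alpha^\oplus\le2\ln2/(\alpha-1)$, while $B_\alpha\to2\alpha\ln2/(\alpha-1)$. This proves (\ref{haar}). The margin over $B^\otimes_\alpha$ obtained here is small, as it comes from terms which vanish with $c$.

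\section{Refinement of the tensor-product relation}

The order $\prec_3$ does not control every Schur-concave function. We therefore add a refinement of (\ref{PRZ}) in the ordinary order, which uses the whole matrix $U$. Let $V$ be the matrix of size $N^2$ with entries $V_{ij,i'j'}=U_{ij'}\overline{U_{i'j}}$. Let $\eta_k$ be the largest norm of its $k\times k$ principal submatrices, so that $\eta_k\le kc^2$. Put $\widehat R_0=0$ and
\begin{equation}
\widehat R_k=\min\Bigl\{R_k,\frac{1+\eta_k}{2}\Bigr\},\qquad k=1,\dots,N .
\end{equation}
Let $\widehat Q$ be the vector of increments of the least concave majorant of this sequence.

\begin{proposition}
For any unitary matrix and any state, $p\otimes q\prec\widehat Q\prec Q$.
\end{proposition}

{\bf Proof}:
By Lemma 1 of \cite{PRZ13}, the projectors onto the spans of two orthonormal sets have a sum of norm $1+\|A\|$, where $A$ is the matrix of mutual scalar products. Let $\Lambda$ be a set of $k$ index pairs. Apply this lemma to the sets $\{\ket{a_i}\otimes\ket{b_j}\}$ and $\{\ket{b_j}\otimes\ket{a_i}\}$, where $(i,j)\in\Lambda$. Then $A$ is a principal submatrix of $V$. In the state $\rho\otimes\rho$ both projectors have the expectation $\sum_\Lambda p_iq_j$, so $2\sum_\Lambda p_iq_j\le1+\eta_k$.

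The estimate $\sum_\Lambda p_iq_j\le R_k$ is proved in \cite{PRZ13}, by an argument which applies also to mixed states. A basis state shows that $\widehat R_N=1$, and the first relation follows. The second holds because the ordered partial sums of $Q$ form a concave majorant of $\widehat R_k$. \hfill$\Box$

For $F_N$ with $N=2^n$ and $n$ even, $R_k=1$ already for $k\ge2\sqrt N-1$. In contrast, the partial sums of $\widehat Q$ are at most $(1+k/N)/2$. This line is asymptotically optimal.

To see this, take the uniform mixture of the $n+1$ subgroup states. The $l$-th of them is supported on a set $\mathcal A_l$ of size $2^l$ in the first basis, and on a set $\mathcal B_l$ of size $2^{n-l}$ in the second. The union of the sets $\mathcal A_l\times\mathcal B_{l'}$ with $l'\ge l+\sqrt n$ has at most $(n+1)^22^{-\sqrt n}N=o(N)$ elements. Its weight under $p\otimes q$ is at least $1/2-o(1)$. A basis state puts the weight $1$ on $N$ elements. By concavity, any vector majorizing $p\otimes q$ for all states has its $k$-th ordered partial sum at least $(1+k/N)/2-o(1)$, provided that $k\le N$ and $k/N$ stays away from zero.

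\section{Concluding remarks}

The optimal lower bound for $H_\alpha(p)+H_\alpha(q)$ is now known for all mutually unbiased pairs of bases and all orders. It is given by one formula, valid for any two measurements, which contains the results of Deutsch and of Maassen and Uffink as its two ends. Proposition \ref{prop:mub} explains why the earlier majorization relations could not reach it. A single vector has to majorize the statistics of two incomparable minimizers, whereas Theorem \ref{th:maj} assigns a different polygon to each of them.

The optimal bound for a general unitary matrix remains open. Since $B_\alpha$ depends on $c$ only, the bounds built from submatrices can be stronger far from the unbiased case, for instance when $c$ is close to one. For $\alpha\le1$ the state-independent bound (\ref{main}) coincides with $B_{MU}$, and the new information lies in Theorem \ref{th:maj} and Corollary \ref{cor:dual}. It would be of interest to bring the norms $s_k$ into the third-order relation, and to solve the planar problem for two different orders.

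\appendix
\section{Useful lemma}

The following lemma completes the proof of Theorem \ref{th:renyi}.

\begin{lemma}\label{lem}
For $1<\alpha<\infty$ and every admissible region $D$,
\[
H_\alpha(p^D)+H_\alpha(q^D)\ge\min\{\ln d,\ 2H_\alpha(p^*)\}.
\]
\end{lemma}

{\bf Proof of lemma}:
Put $\kappa=2\alpha-2>0$ and
\begin{equation}
I_0=|D|,\quad I_1=\iint_D\tau^\kappa,\quad I_2=\iint_D\sigma^\kappa,\qquad J=\ln I_1+\ln I_2-(2+\kappa)\ln I_0 .
\end{equation}
By (\ref{moments}) we have to maximize $J$. This functional is invariant under independent rescalings of the two axes. We may therefore drop the condition on the area, and require only that the ratio of the extreme slopes be at most $d$.

\emph{Step 1: two edges suffice.}
Consider all regions whose slopes occur among those of $D$. Up to dilation they are parametrized by the horizontal lengths of the edges, which range over a closed simplex. Hence $J$ attains a maximum in this class. Suppose that a maximizer has $K\ge3$ edges of positive length.

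Write its $k$-th edge as $\tau=\beta_k-\nu_k\sigma$, where $\nu_1>\dots>\nu_K>0$, and write the whole graph as $\tau=T(\sigma)$. With $\beta_{K+1}=\nu_{K+1}=0$, the vertices lie at $\sigma_k=(\beta_k-\beta_{k+1})/(\nu_k-\nu_{k+1})$. Small changes of the $\beta_k$ keep the region in the class, and $I_0,I_1,I_2$ depend smoothly on them. Using the values of $I_0,I_1,I_2$ at the maximizer, define
\[
f(\tau)=\frac{\tau^\kappa}{I_1},\qquad g(\sigma)=\frac{\sigma^\kappa}{I_2},\qquad
\Phi(\tau,\sigma)=f(\tau)+g(\sigma)-\frac{2+\kappa}{I_0},
\]
and put $w(\sigma)=\Phi(T(\sigma),\sigma)$. Stationarity gives
\[
0=\frac{\partial J}{\partial\beta_k}=\int_{\sigma_{k-1}}^{\sigma_k}w\dd\sigma ,
\]
so $w$ has a zero $z_k\in(\sigma_{k-1},\sigma_k)$ for each $k$.

If $\kappa\ge1$, then $w$ is convex. A convex function with the zeros $z_1<z_2<z_3$ vanishes on $[z_1,z_3]$. This is impossible, because $w'$ jumps at $\sigma_1$ by $(\nu_1-\nu_2)f'(\tau_1)>0$.

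Let $\kappa<1$. Change $\beta_k$ to $\beta_k+\varepsilon h_k$, with $h_{K+1}=0$, and keep $\Phi$ fixed. The first derivative of $\iint\Phi$ with respect to $\varepsilon$ is $\sum_kh_k\int_{\sigma_{k-1}}^{\sigma_k}\Phi(\beta_k-\nu_k\sigma,\sigma)\dd\sigma$, evaluated on the perturbed region. Differentiating the integrands and the limits, we find the second derivative at $\varepsilon=0$,
\begin{equation}\label{hess}
\mathcal Q(h)=\sum_{k=1}^Kh_k^2\int_{\sigma_{k-1}}^{\sigma_k}f'\dd\sigma+\sum_{k=1}^Kw(\sigma_k)\frac{(h_k-h_{k+1})^2}{\nu_k-\nu_{k+1}} .
\end{equation}
Here $f'$ stands for $f'(T(\sigma))$, which is integrable. We show that $\mathcal Q$ is positive definite, by cutting each integral at $z_k$ and grouping the terms by vertices.

The piece over $[0,z_1]$ is nonnegative. For $k<K$ let $F_-$ and $F_+$ be the integrals of $f'$ over $[z_k,\sigma_k]$ and $[\sigma_k,z_{k+1}]$. Let $E_-$ and $E_+$ be the integrals of $g'$ over the same intervals. The $k$-th vertex contributes
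\begin{equation}\label{vertex}
F_-h_k^2+F_+h_{k+1}^2+w(\sigma_k)\frac{(h_k-h_{k+1})^2}{\nu_k-\nu_{k+1}} .
\end{equation}
On the $k$-th edge $w'=g'-\nu_kf'$, so $w(\sigma_k)=E_--\nu_kF_-=\nu_{k+1}F_+-E_+$. The ratio $g'/f'$ is proportional to $(T(\sigma)/\sigma)^{1-\kappa}$ and decreases strictly. Hence $E_-/F_->E_+/F_+$, and
\[
w(\sigma_k)\Bigl(\frac1{F_-}+\frac1{F_+}\Bigr)=\frac{E_-}{F_-}-\frac{E_+}{F_+}-(\nu_k-\nu_{k+1})>-(\nu_k-\nu_{k+1}).
\]
Since $(h_k-h_{k+1})^2\le(F_-^{-1}+F_+^{-1})(F_-h_k^2+F_+h_{k+1}^2)$, the form (\ref{vertex}) is positive definite in $(h_k,h_{k+1})$. In the same notation the last vertex contributes $h_K^2[F_-+w(\sigma_K)/\nu_K]=h_K^2E_-/\nu_K\ge0$. Thus $\mathcal Q(h)>0$ for $h\ne0$.

As $K\ge3$, there is an $h\ne0$ for which the first derivatives $\dot I_1$ and $\dot I_2$ both vanish. In this direction
\[
\ddot J=\mathcal Q(h)+(2+\kappa)(\dot I_0/I_0)^2>0 ,
\]
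which contradicts maximality. Hence $K\le2$ for all $\kappa>0$.

\emph{Step 2: the slopes can be taken equal or extreme.}
Rescale a region with two edges so that its vertices are $(X,0)$, $(1,1)$ and $(0,Y)$, with $X,Y>1$. The ratio of the slopes is $(X-1)(Y-1)$. Cutting the region into two triangles along the diagonal, we find $I_0=(X+Y)/2$ and
\[
I_1=\frac{X\phi(X)+Y}{(\kappa+1)(\kappa+2)},\qquad I_2=\frac{Y\phi(Y)+X}{(\kappa+1)(\kappa+2)},\qquad
\phi(X)=\frac{X^{\kappa+1}-1}{X-1}.
\]
After $(X,Y)$ is replaced by $(e^sX,e^sY)$ the functional becomes
\[
J=\ln\bigl[X\phi(e^sX)+Y\bigr]+\ln\bigl[Y\phi(e^sY)+X\bigr]-\kappa s+\mathrm{const}.
\]
For $v>0$ we have
\[
4\,\frac{\mathrm d^2}{\mathrm dv^2}\ln\phi(e^v)=\frac{1}{\sinh^2(v/2)}-\frac{(1+\kappa)^2}{\sinh^2\bigl((1+\kappa)v/2\bigr)}>0 .
\]
Sums of log-convex functions are log-convex, so $J$ is convex in $s$. The ratio of the slopes increases with $s$, and it lies in $[1,d]$ on a compact interval. The maximum of $J$ is attained at an end of this interval. There the region is either a triangle or has the ratio of slopes equal to $d$. All triangles have the same value of $J$.

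\emph{Step 3: the remaining one-parameter family.}
Return to admissible regions, now with $m_1=1$ and $m_2=d$. Write the middle vertex as $(c\mu,c\lambda)$ with $\lambda,\mu\ge0$. The condition on the area reads $\lambda^2+\mu^2+2c\lambda\mu=1$. Put $\delta=d-1$. The vector $p^D$ has the entry $(\lambda+c\mu)^2$ once and the entry $(c\mu)^2$ with multiplicity $\delta$, and $q^D$ is obtained by exchanging $\lambda$ and $\mu$. The case $\lambda\mu=0$ is a triangle, with the entropy sum $\ln d$. The case $\lambda=\mu$ gives $p^D=q^D=p^*$. It remains to show that one of these two is optimal.

Put $\omega=\lambda(\lambda+c\mu)$ and $\xi=c\delta\lambda\mu$. Then
\[
\mu(\mu+c\lambda)=1-\omega,\qquad(\lambda+c\mu)(\mu+c\lambda)=c(1+\xi),\qquad
u\equiv\omega(1-\omega)=\frac{\xi(1+\xi)}{\delta}\le\frac14 .
\]
The two cases above are the ends of the range of $\xi$. With $r=2+\kappa$, the quantity to be maximized is
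\[
\Sigma(\xi)=c^{-r}\sum_i(p^D_i)^\alpha\sum_j(q^D_j)^\alpha=(1+\xi)^r+\delta\bigl[\omega^r+(1-\omega)^r\bigr]+\delta^{-\kappa}\xi^r .
\]
Its derivative is $r\Theta$, where
\begin{equation}
\Theta(\xi)=(1+\xi)^{1+\kappa}+\delta^{-\kappa}\xi^{1+\kappa}-(1+2\xi)M(u),\qquad
M(u)=\frac{\omega^{1+\kappa}-(1-\omega)^{1+\kappa}}{2\omega-1}.
\end{equation}

Let $\kappa\ge1$. Then $M$ is the mean of the convex function $(1+\kappa)s^\kappa$ over an interval centered at $1/2$. It does not exceed the mean over $[0,1]$, which is $1$. Since $(1+\xi)^{1+\kappa}\ge1+2\xi$, we get $\Theta\ge0$, and the maximum is at $\lambda=\mu$.

Let $\kappa<1$ and put $C=\sin(\pi\kappa)/\pi$. The representation $s^{1+\kappa}=C\int_0^\infty s^2(s+t)^{-1}t^{\kappa-1}\dd t$ gives
\[
M(u)=C\int_0^\infty\Bigl(1-\frac{t^2}{t^2+t+u}\Bigr)t^{\kappa-1}\dd t .
\]
Thus $M$ is increasing and concave, with $M(0)=1$, and so
\begin{equation}\label{M1}
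0\le uM'(u)\le M(u)-1 .
\end{equation}
Since $u\le1/4$, we have $t^2+t+u\ge(t+\sqrt u)^2$. A beta integral then yields
\begin{equation}\label{M2}
uM'(u)\le C\int_0^\infty\frac{u\,t^{1+\kappa}}{(t+\sqrt u)^4}\dd t=u^{\kappa/2}\,\frac{(1+\kappa)\kappa(1-\kappa)}{6}<\frac{\kappa(1-\kappa)}{4},
\end{equation}
where we used $u^{\kappa/2}\le2^{-\kappa}$ and $2^\kappa\ge1+\kappa\ln2>\frac23(1+\kappa)$.

At an interior zero of $\Theta$ we can eliminate the term $\delta^{-\kappa}\xi^{1+\kappa}$ from the derivative, which gives
\[
\xi\Theta'=(1+\kappa+2\kappa\xi)M-(1+\kappa)(1+\xi)^\kappa-\frac{(1+2\xi)^2}{1+\xi}\,uM' .
\]
We now use $M\ge1$, $(1+\xi)^\kappa\le1+\kappa\xi$ and $(1+2\xi)^2\le(1+\xi)(1+4\xi)$, and then (\ref{M1}) and (\ref{M2}):
\[
\xi\Theta'\ge\bigl[M-1-uM'\bigr]+\xi\bigl[\kappa(1-\kappa)-4uM'\bigr]>0 .
\]
Every interior critical point of $\Sigma$ is therefore a strict local minimum, and the maximum is attained at an end of the range. \hfill$\Box$

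\end{document}
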